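\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rest}{{\restriction}}
\newcommand{\Lim}{\mathrm{Lim}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title{Uniformization and the Existence of\\
Para-Lindel\"of Normal Moore Spaces\\ Which Are Not Metrizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the statement ``every para-Lindel\"of normal Moore space is
metrizable'' needs large cardinals for its consistency, and that, relative to
a supercompact cardinal, it is strictly weaker than the normal Moore space
conjecture. This answers a question of Tall and a question of Watson.
\end{abstract}

\section{Introduction}

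All spaces in this paper are $T_1$. A space is \emph{para-Lindel\"of} if each
of its open covers has a locally countable open refinement.

We are concerned with the relation between two statements:
\begin{quote}
(A) there is a normal Moore space which is not metrizable;

(A+) there is a para-Lindel\"of normal Moore space which is not metrizable.
\end{quote}
The negation of (A) is the normal Moore space conjecture. It is consistent
relative to large cardinals, by work of Nyikos \cite{Ny}; Dow, Tall and Weiss
\cite{DTW} gave a proof by forcing and reflection. In the other direction,
Navy \cite{Na} derived (A+) from $\mathrm{MA}+\neg\mathrm{CH}$, and Fleissner
\cite{F1} derived it from CH. Fleissner \cite{F2} also proved:
\begin{quote}
if (A) fails, then there is an inner model with a measurable cardinal.
\end{quote}
When CH fails, the space used for this last theorem is built on the successor
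of a singular cardinal, and the construction does not make it para-Lindel\"of.
This left two questions, which appear in the problem lists of Watson \cite{W}
and Tall \cite{Ta} respectively:
\begin{itemize}
\item Does (A) imply (A+)?
\item Does the consistency of the failure of (A+) require large cardinals?
\end{itemize}
A positive answer to the first would give a positive answer to the second. We
know of no earlier solution of either. The answers turn out to be no and yes.

\begin{theorem}\label{main1}
If a supercompact cardinal is consistent, then it is consistent that every
para-Lindel\"of normal Moore space is metrizable, while there is a locally
compact normal Moore space of cardinality $\aleph_1$ which is not metrizable.
\end{theorem}

\begin{theorem}\label{main2}
Suppose that every para-Lindel\"of normal Moore space is metrizable. Then some
cardinal below $\beth_\omega$ is weakly compact in $L$. Moreover, the universe
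is not a set-generic extension of a model, such as $L$ or $L[U]$, which
satisfies GCH and $\square_\nu$ for all infinite cardinals $\nu$.
\end{theorem}

The first question has an analogue in abelian group theory, from which we take
our framing. Eklof and Shelah \cite{ES} showed
that a $\lambda$-free, non-free Whitehead group of cardinality $\lambda$ can
always be replaced by a strongly $\lambda$-free one. They exchange the group
for a non-free combinatorial object with a uniformization property, attach
further coordinates to this object without losing uniformization, and build a
new group from the result. Normality of a space, like the splitting of
extensions of a group, can be expressed by uniformization (see \cite{DS} and
\cite{EMS}). We shall use two principles of this kind, both defined in
Section~2:
\begin{quote}
(B) a ladder system on $\omega_1$ has monochromatic $2$-uniformization;

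(B+) there is a thin, non-free tree graph with $2$-uniformization.
\end{quote}

There are three steps. First we derive (B+) from a hypothesis (S) about square
sequences. Thinness is obtained by attaching coordinates, and the work lies in
uniformizing colorings which depend on them. Next we show that (B+) implies
(A+), which gives Theorem~\ref{main2}. Finally we show that (B), which implies
(A), does not imply (A+). So the improvement which Eklof and Shelah carry out in
ZFC has no ZFC counterpart here.

The theorems place the consistency strength of the failure of (A+) between a
weakly compact and a supercompact cardinal. We do not determine it exactly, and
we do not know whether this failure yields an inner model with a measurable
cardinal.

An Appendix contains a proof of the known fact about walks on ordinals which is
used in the first step.

\section{Preliminaries}

A \emph{development} of $X$ is a sequence of open covers $\mathcal G_n$ such
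that, for each $x$, the stars
\[ S_n(x)=\bigcup\{G\in\mathcal G_n : x\in G\} \]
form a neighborhood base at $x$. We may take $\mathcal G_{n+1}$ to refine
$\mathcal G_n$, so that the stars decrease. A \emph{Moore space} is a regular
space with a development. A space is \emph{screenable} if each open cover has a
$\sigma$-disjoint open refinement. We use two classical facts: a normal Moore
space is perfectly normal, hence countably paracompact; and a screenable normal
Moore space is metrizable \cite{B}.

\begin{definition}\label{ladder}
Let $\Lim$ be the set of countable limit ordinals and let
$T={}^{<\omega}\omega_1$. For each $\delta\in\Lim$ fix a strictly increasing
cofinal map $\eta_\delta:\omega\to\delta$. The set
$L_\delta=\{\eta_\delta\rest n : 1\le n<\omega\}$ is called a \emph{ladder}.
Statement (B), for this system, says:
\begin{quote}
for every $c:\Lim\to2$ there is $f:T\to2$ such that, for each $\delta$, we have
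$f(t)=c(\delta)$ for all but finitely many $t\in L_\delta$.
\end{quote}
\end{definition}

Distinct ladders have finite intersection, and the empty sequence lies on no
ladder. The next lemma is well known (cf.\ \cite{DS}, \cite{EMS}).

\begin{lemma}\label{BtoA}
If (B) holds, there is a locally compact normal Moore space of cardinality
$\aleph_1$ which is not metrizable.
\end{lemma}

\begin{proof}
On $T\cup\Lim$ let the points of $T$ be isolated, and let the $n$th basic
neighborhood of $\delta$ be $\{\delta\}\cup\{\eta_\delta\rest m:m>n\}$. These
sets are compact and clopen. Together with the singletons from $T$ they form
the $n$th cover of a development.

Given disjoint closed sets $H$ and $K$, let $c$ be $0$ exactly on $H\cap\Lim$,
and take $f$ as in (B). The open sets $H\cup(f^{-1}(0)\setminus K)$ and
$K\cup(f^{-1}(1)\setminus H)$ separate $H$ and $K$. By pressing down, the points
of the closed discrete set $\Lim$ do not have pairwise disjoint neighborhoods.
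\end{proof}

\begin{definition}
A \emph{tree graph} is a pair $(X,\Gamma)$ of the following kind. The set $X$
consists of sequences of length $\omega$. Their finite initial segments are
called \emph{nodes}, and $\Sigma_n$ is the set of nodes of length $n$. The
members of $\Gamma$, called \emph{edges}, are unordered pairs of distinct nodes
of equal length.

Given $h:X\to\omega$, we say that $x,y\in X$ are \emph{$h$-joined} if there is
an edge $\{\rho,\tau\}$ with $x\rest h(x)\subseteq\rho$ and
$y\rest h(y)\subseteq\tau$. The tree graph
\begin{enumerate}
\item is \emph{non-free} if for every $h$ there are $h$-joined $x,y$ with
$x(0)\ne y(0)$;
\item has \emph{$2$-uniformization} if for every $n$ and $c:\Sigma_n\to2$ there
is $h$ such that $c(x\rest n)=c(y\rest n)$ whenever $x,y$ are $h$-joined;
\item is \emph{thin} if for every $n$ and $\sigma\in\Sigma_{n+1}$ the set
$\{\tau\rest n:\{\rho,\tau\}\in\Gamma,\ \sigma\subseteq\rho\}$ is countable.
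\end{enumerate}
\end{definition}

Increasing $h$ can only remove joined pairs. So in (1) and (2) it is enough to
consider functions $h$ lying above any given function.

Let $\lambda$ be regular and uncountable. The principle $\square(\lambda)$
asserts that there are clubs $C_\beta\subseteq\beta$, for limit
$\beta<\lambda$, with two properties. First, $C_\gamma=C_\beta\cap\gamma$
whenever $\gamma$ is a limit point of $C_\beta$. Second, there is no
\emph{thread}, that is, no club $C\subseteq\lambda$ with $C\cap\gamma=C_\gamma$
for all limit points $\gamma$ of $C$. If $\square(\lambda)$ fails, then
$\lambda$ is weakly compact in $L$ (Jensen and Todorcevic; see \cite{T1}). Also
$\square_\nu$ implies $\square(\nu^+)$.

The following lemma is due to Todorcevic \cite{T1,T2}. It is proved in the
Appendix.

\begin{lemma}\label{walk}
If $\square(\lambda)$ holds, there is a symmetric function
$r_\lambda:\lambda\times\lambda\to\omega$, vanishing on the diagonal, such that:
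\begin{enumerate}
\item[(i)] for each $\xi<\lambda$ there is $h_{\lambda,\xi}:\xi+1\to\omega$ with
\[ r_\lambda(\alpha,\beta)<
\max\{h_{\lambda,\xi}(\alpha),h_{\lambda,\xi}(\beta)\}
\quad\text{for all }\alpha,\beta\le\xi; \]
\item[(ii)] if $A,B\subseteq\lambda$ are unbounded, then $r_\lambda$ is
unbounded on $A\times B$.
\end{enumerate}
\end{lemma}

We shall need (ii) for several cardinals at once.

\begin{lemma}\label{product}
Let $\lambda_1<\dots<\lambda_m$ carry functions as in Lemma~\ref{walk}, let $P$
be cofinal in $\prod_i\lambda_i$, and let $k<\omega$. Then there are $s,t\in P$
with $r_{\lambda_i}(s_i,t_i)\ge k$ for all $i$.
\end{lemma}

\begin{proof}
Use induction on $m$, the case $m=0$ being trivial. Let $P'$ be the set of
$s'\in\prod_{i<m}\lambda_i$ such that the section of $P$ over $s'$ is unbounded
in $\lambda_m$. The other sections are fewer than $\lambda_m$ in number, so they
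have a common bound. Hence $P'$ is cofinal. Choose $s',t'\in P'$ by induction
and apply (ii) to their sections.
\end{proof}

\section{(S) implies (B+)}

\begin{theorem}\label{StoB}
Suppose that
\begin{quote}
(S) for some infinite cardinal $\kappa$, $\square(\lambda)$ holds for all
regular $\lambda$ with $\kappa<\lambda<\beth_\omega(\kappa)$; and either
$\kappa=\omega$, or $\kappa$ is a strong limit cardinal of cofinality $\omega$
and $\beth_\omega(\kappa)=\kappa^{+\omega}$.
\end{quote}
Then there is a thin, non-free tree graph with $2$-uniformization.
\end{theorem}

\begin{proof}
Fix cardinals $\kappa_k$ $(k<\omega)$ increasing to $\kappa$; they are finite if
$\kappa=\omega$. Put $\mu_n=\beth_{n+1}(\kappa)$ and $\mu=\sup_n\mu_n$. For each
limit $\gamma<\mu$ fix an increasing cofinal map $e_\gamma:\cf\gamma\to\gamma$.

Let $\theta$ be a large regular cardinal. Let $\mathcal N$ be the set of
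countable $N\prec H(\theta)$ which contain $\kappa$ and the sequence of the
$e_\gamma$. For $N\in\mathcal N$ put
\[ \bar N=\{f(i): f\in N \text{ is a function with domain }\kappa,\ i<\kappa\}. \]
This is an elementary submodel of cardinality $\kappa$ which includes
$N\cup\kappa$. Every cardinal of $\bar N$ between $\kappa$ and $\mu$ belongs to
$N$. Indeed, either $\kappa=\omega$ and $\bar N=N$, or these cardinals are the
$\kappa^{+n}$.

Let $N_n$ be the set of functions from $\kappa$ to $\mu_n+1$ which belong to
$N$, and let $\mathcal N_n=\{N_n:N\in\mathcal N\}$. Then
$|\mathcal N_n|\le(\mu_n^\kappa)^{\aleph_0}=\mu_n$. For each
$a\in\mathcal N_n$ fix an enumeration $a=\{f^a_j:j<\omega\}$, and put
\[ a[k]=\{f^a_j(i): j<k,\ i<\kappa_k\},\qquad \bar a=\bigcup_k a[k]. \]
If $a=N_n$, then $\bar a=\bar N\cap(\mu_n+1)$. For regular $\lambda$ with
$\kappa<\lambda\le\mu_n$ let $\delta_\lambda(a)=\sup(\bar a\cap\lambda)$, which
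is less than $\lambda$.

Call $a,b\in\mathcal N_n$ \emph{$k$-close} if $f^a_j=f^b_j$ for all $j<k$, and
\[ r_\lambda(\delta_\lambda(a),\delta_\lambda(b))\ge k \]
whenever one of these $k$ functions is constant with value a regular cardinal
$\lambda>\kappa$. In that case $a[k]=b[k]$.

\begin{claim}\label{catch}
For each $\alpha<\mu_n$ there is $g:\mathcal N_n\to\omega$ such that
$\alpha\in a[k]$ whenever $a,b$ are $k$-close and $k\ge g(a),g(b)$.
\end{claim}

To prove this, let $a=N_n$. If $\alpha\in\bar a$, choose $g(a)$ so that
$\alpha\in a[g(a)]$.

Otherwise let $\gamma$ be the least element of $\bar a$ above $\alpha$; it
exists because $\mu_n\in\bar a$. Put $\lambda=\cf\gamma$. If
$\lambda\le\kappa$, then $\bar N$ would include a cofinal subset of $\gamma$,
and so would meet $[\alpha,\gamma)$. Hence $\lambda>\kappa$, and $\lambda\in N$.
Let $\xi$ be least with $e_\gamma(\xi)\ge\alpha$. For
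$\zeta\in\bar a\cap\lambda$ we have
$e_\gamma(\zeta)\in\bar a\cap\gamma\subseteq\alpha$, so $\zeta<\xi$. Thus
$\delta_\lambda(a)\le\xi$. Choose $g(a)\ge h_{\lambda,\xi}(\delta_\lambda(a))$
so large that $\gamma\in a[g(a)]$ and the constant function with value
$\lambda$ is $f^a_j$ for some $j<g(a)$.

Now let $a,b$ be $k$-close with $k\ge g(a),g(b)$. If
$\alpha\in\bar a\cup\bar b$, then $\alpha\in a[k]$. If not, the ordinals
$\gamma$ attached to $a$ and to $b$ both lie in $a[k]=b[k]$, so by minimality
they are equal. Then $\lambda$ and $\xi$ are also the same for $a$ and $b$.
Lemma~\ref{walk}(i) gives $r_\lambda(\delta_\lambda(a),\delta_\lambda(b))<k$,
contrary to closeness. This proves the claim.

\medskip
We now define the tree graph. Let $\Lambda_0=\{\emptyset\}$. Let
$\Lambda_{n+1}$ consist of all sequences $\sigma^\frown\langle(a,C)\rangle$
where $\sigma\in\Lambda_n$, $a\in\mathcal N_n$, and $C$ is a countable subset of
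$\Lambda_n$. By induction $|\Lambda_n|\le\beth_n(\kappa)$. So we can list all
functions from $\Lambda_n$ to $2$ as $c^n_\alpha$ $(\alpha<\mu_n)$.

Let $X$ be the set of sequences $\langle(N_n,C_n):n<\omega\rangle$ where
$N\in\mathcal N$ and each $C_n$ is a countable subset of $\Lambda_n$. Thus
$\Sigma_n\subseteq\Lambda_n$. Two distinct nodes
\[ \rho=\langle(a_n,C_n):n<k\rangle,\qquad \tau=\langle(b_n,D_n):n<k\rangle \]
form an edge if, for every $n<k$:
\begin{enumerate}
\item[(a)] $a_n$ and $b_n$ are $k$-close;
\item[(b)] $c^n_\alpha(\rho\rest n)=c^n_\alpha(\tau\rest n)$ for all
$\alpha\in a_n[k]$;
\item[(c)] $\tau\rest n\in C_n$ and $\rho\rest n\in D_n$.
\end{enumerate}

By (c) the graph is thin. For $2$-uniformization, let $c:\Sigma_n\to2$ be the
restriction of $c^n_\alpha$, and take $g$ from Claim~\ref{catch}. If
$x(n)=(a,C)$, put $h(x)=\max\{n+1,g(a)\}$. Suppose that an edge as above
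$h$-joins $x$ and $y$. Then $k\ge g(a_n),g(b_n)$, so $\alpha\in a_n[k]$ by (a).
By (b), $c(x\rest n)=c(y\rest n)$.

\medskip
It remains to show that the graph is non-free. Let $h:X\to\omega$ be given,
with $h\ge1$.

Fix $N\in\mathcal N$ for the moment, and consider nodes of the form
$\langle(N_n,C_n):n<l\rangle$. For $k\ge l$ we define when such a node $\sigma$
is \emph{$k$-good}, by downward induction on $l$. If $l=k$, this means that
$\sigma=x\rest k$ for some $x\in X$ with $h(x)\le k$. If $l<k$, it means that
\[ Z_\sigma=\{C:\sigma^\frown\langle(N_l,C)\rangle\text{ is $k$-good}\} \]
is cofinal, under inclusion, among the countable subsets of $\Lambda_l$.

The empty node is $k$-good for some $k=k(N)\ge1$. For suppose not. A countable
union of non-cofinal families of countable sets is non-cofinal. So we can choose
$C_0,C_1,\dots$ in turn to obtain $x\in X$ such that $x\rest l$ is not $k$-good
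for any $k\ge l$. This is absurd for $k=l=h(x)$.

With $k=k(N)$, we give each $k$-good node $\sigma$ of length $l$ a \emph{type}
in a set $\Theta_l$. Here $\Theta_k$ is the set of functions from
$k\times k\times\kappa_k$ to $2$, and for $l<k$, $\Theta_l$ is the set of
ultrafilters on $\Theta_{l+1}$. Since $\kappa$ is $\omega$ or a strong limit,
$|\Theta_0|<\kappa$. If $l=k$, the type of $\sigma$ is the function
\[ (n,j,i)\longmapsto c^n_\alpha(\sigma\rest n),
\quad\text{where }\alpha=f^{N_n}_j(i). \]
If $l<k$, choose an ultrafilter on $Z_\sigma$ which contains
$\{C\in Z_\sigma:z\in C\}$ for every $z\in\Lambda_l$. This is possible because
$Z_\sigma$ is cofinal. The type of $\sigma$ is the image of this ultrafilter
under the map which sends $C$ to the type of
$\sigma^\frown\langle(N_l,C)\rangle$. The type of $N$ is the type of the empty
node.

Now let $N$ vary. By pressing down, there is a stationary
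$\mathcal N'\subseteq\mathcal N$ on which $k=k(N)$ and the functions
$f^{N_n}_j$ $(j,n<k)$ do not depend on $N$. Let $\lambda_1<\dots<\lambda_m$
consist of $\kappa^+$ and the regular cardinals above $\kappa$ which are values
of constant functions in this finite list. The tuples
\[ \langle\sup(\bar N\cap\lambda_i):1\le i\le m\rangle
\qquad(N\in\mathcal N') \]
are cofinal in $\prod_i\lambda_i$. Any $\kappa$ elements of this product have
an upper bound, so the tuples coming from some single type are already cofinal.
Lemma~\ref{product} now gives $N,N'\in\mathcal N'$ of the same type such that
$N_n$ and $N'_n$ are $k$-close for all $n<k$, and
$\delta_{\kappa^+}(N_0)\ne\delta_{\kappa^+}(N'_0)$. In particular
$N_0\ne N'_0$.

We construct $\rho$ from $N$ and $\tau$ from $N'$, keeping $\rho\rest l$ and
$\tau\rest l$ $k$-good (for $N$ and $N'$ respectively) and of the same type.
Suppose $l<k$, and let $\mathcal V$ be this common type. The types of the
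$k$-good one-step extensions of $\rho\rest l$ by sets $C\ni\tau\rest l$ form a
member of $\mathcal V$. So do the types of the $k$-good one-step extensions of
$\tau\rest l$ by sets $D\ni\rho\rest l$. These two members meet, so we can
continue.

At length $k$, conditions (a) and (c) hold by construction, and (b) holds
because the types agree. So $\{\rho,\tau\}$ is an edge with
$\rho(0)\ne\tau(0)$. Its ends are $k$-good, so it $h$-joins two points as
required.
\end{proof}

\section{(B+) implies (A+)}

The space in the next proof, a space of sequences with pairs of nodes added as
isolated points, has the form introduced by Navy \cite{Na} and used by Fleissner
\cite{F1,F2}.

\begin{theorem}\label{BtoA+}
If there is a thin, non-free tree graph with $2$-uniformization, then there is a
para-Lindel\"of normal Moore space which is not metrizable.
\end{theorem}

\begin{proof}
Let $Y$ be the disjoint union of $X$ and $\Gamma$. For a node $\sigma$ put
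$[\sigma]=\{x\in X:\sigma\subseteq x\}$, and let $B(\sigma)$ consist of
$[\sigma]$ and all edges having an end which extends $\sigma$. The edges are
isolated, and the sets $B(x\rest n)$ form a neighborhood base at $x$.

An edge whose ends have length less than $n$ lies in no $B(\sigma)$ with
$\sigma\in\Sigma_n$. It follows that $Y$ is $T_1$, and that the covers
\[ \{B(\sigma):\sigma\in\Sigma_n\}\cup\{\{e\}:e\in\Gamma\} \]
form a development.

To see that $Y$ is normal, let $H$ and $K$ be disjoint closed sets. For fixed
$n$, define $c:\Sigma_n\to2$ by letting $c(\sigma)=0$ just when
$[\sigma]\cap K=\emptyset$. Take $h\ge n$ as in the definition of
$2$-uniformization, and for $i=0,1$ put
\[ V_i=\bigcup\{B(x\rest h(x)):c(x\rest n)=i\}. \]
These open sets are disjoint. Indeed, a common element would have to be an edge
$h$-joining two points of different colors. The set
$U_n=(V_0\cup(H\cap\Gamma))\setminus K$ is open. Its closure misses $K$, because
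$V_1\setminus H$ is an open set which includes $K\cap X$ and misses $U_n$, and
the other points of $K$ are isolated. The sets $U_n$ cover $H$. Symmetrically,
$K$ is covered by countably many open sets whose closures miss $H$. By the usual
argument, $H$ and $K$ have disjoint neighborhoods. So $Y$ is a normal Moore
space.

The sets $[\sigma]$, $\sigma\in\Sigma_1$, form a discrete family of closed sets.
Since the graph is non-free, they do not have pairwise disjoint neighborhoods.
So $Y$ is not metrizable.

By thinness, $B(x\rest(n+1))$ meets only countably many $B(\sigma)$ with
$\sigma\in\Sigma_n$. It contains no edge of length $n$. Each edge lies in at
most two such $B(\sigma)$. Hence $Y$ has a $\sigma$-locally countable base.

We finish in the standard way (cf.\ \cite{FR}, \cite{Na}). Any open cover has an
open refinement $\bigcup_n\mathcal W_n$ with each $\mathcal W_n$ locally
countable. By countable paracompactness there is a locally finite open cover
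$\{G_n:n<\omega\}$ with $G_n\subseteq\bigcup\mathcal W_n$. The sets $G_n\cap W$,
for $n<\omega$ and $W\in\mathcal W_n$, form a locally countable open refinement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Theorems~\ref{StoB} and~\ref{BtoA+}, (S) fails. Taking $\kappa=\omega$, we
find a regular uncountable $\lambda<\beth_\omega$ at which $\square(\lambda)$
fails. This $\lambda$ is weakly compact in $L$.

A set forcing preserves cardinals, GCH and $\square_\nu$ above some cardinal. So
in an extension of the kind described, (S) holds for every sufficiently large
cardinal $\kappa$ of cofinality $\omega$.
\end{proof}

\section{(B) does not imply (A+)}

We shall force (B) by an iteration of supercompact length, and argue by
reflection as Dow, Tall and Weiss \cite{DTW} do for Cohen forcing. Our iteration
makes a non-metrizable Moore space normal, so their preservation theorem is
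false for it. Theorem~\ref{key} takes its place.

\begin{definition}
A \emph{column} is a function into $2$ whose domain is the union of a finite
subset of $T$ and finitely many ladders, and which is eventually constant on
each of these ladders. For $c:\Lim\to2$, let $Q_c$ be the set of columns whose
eventual value on each ladder $L_\delta$ in the domain is $c(\delta)$, ordered
by extension.
\end{definition}

Clearly $Q_c$ adds a function $f$ as required in (B) for $c$. We recall why it
is ccc. Given uncountably many conditions, use the $\Delta$-system lemma to
select distinct ones $q_\alpha$ $(\alpha\in\Lim)$ such that the ladders of
$q_\alpha$ are those of a fixed root, together with some $L_\beta$ with
$\beta>\alpha$. For large $\alpha$, the restriction of $q_\alpha$ to
${}^{<\omega}\alpha$ is a column with domain inside ${}^{<\omega}\gamma$ for
some $\gamma<\alpha$. For each $\gamma$ there are only countably many such
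columns, so the restriction is constant on a stationary set. If $\alpha<\alpha'$
are in this set and $\dom q_\alpha\subseteq{}^{<\omega}\alpha'$, then
$q_\alpha\cup q_{\alpha'}$ is a condition.

A \emph{ladder iteration} is a finite support iteration of posets
$Q_{\dot c_\xi}$. It adds no new columns. By induction on the length, it
therefore has a dense subset consisting of finite functions $p$, from ordinals
(\emph{coordinates}) to actual columns, such that $p\rest\xi$ forces
$p(\xi)\in Q_{\dot c_\xi}$ for each $\xi\in\dom p$. We use only these
conditions. They have the following properties, the first by induction on
coordinates.
\begin{enumerate}
\item[(R1)] If $p(\xi)(t)=q(\xi)(t)$ whenever both sides are defined, then the
coordinatewise union of $p$ and $q$ is a condition.
\item[(R2)] If $\xi\notin\dom p$ is a coordinate and $e<2$, then $p$ has an
extension $q$ with $q(\xi)(\emptyset)=e$.
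\end{enumerate}

\begin{theorem}\label{key}
Assume (B). Let $X$ be a para-Lindel\"of Moore space which is not screenable,
with development $\langle\mathcal G_n\rangle$ and decreasing stars $S_n(x)$. Let
$R$ be a ladder iteration of length at least $|X|$. Then some condition of $R$
forces:
\begin{quote}
$(*)$ there are $k<\omega$ and $A,B\subseteq X$ such that no member of
$\mathcal G_k$ meets both $A$ and $B$, but for every $h:X\to\omega$ there are
$x\in A$ and $y\in B$ with $S_{h(x)}(x)\cap S_{h(y)}(y)\ne\emptyset$.
\end{quote}
\end{theorem}

\begin{proof}
Let $\nu=|X|$. By the hypotheses on $X$ there are open covers
$\{O_\xi:\xi<\nu\}$ and $\{O'_\xi:\xi<\nu\}$, possibly with empty members, such
that the first has no $\sigma$-disjoint open refinement, and each $O'_\xi$ meets
$O_\zeta$ for only countably many $\zeta$.

Let $u(x)$ be the least $\xi$ with $x\in O_\xi$, and let $v(x)$ be the least
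$\xi$ with $x\in O'_\xi$. Choose $\ell(x)$ with
$S_{\ell(x)}(x)\subseteq O_{u(x)}\cap O'_{v(x)}$. As in \cite{B}, if
$\ell(x)=\ell(y)=k$ and some member of $\mathcal G_k$ contains both $x$ and $y$,
then $u(x)=u(y)$ and $v(x)=v(y)$, by minimality.

Suppose that $R$ forces the failure of $(*)$. For each $k$ and each
$w\in\{u,v\}$, divide $\{x:\ell(x)=k\}$ into two parts according to the generic
value at $\emptyset$ in coordinate $w(x)$. No member of $\mathcal G_k$ meets
both parts, so some $h$ separates them. Combine these functions into one name
$\dot h$, taking the maximum over the two choices of $w$.

Let $D(x,n)$ be the set of conditions forcing $\dot h(x)=n$. The set
$D(x)=\bigcup_nD(x,n)$ is dense, and:
\begin{quote}
$(\dagger)$ if $\ell(x)=\ell(y)$, $w\in\{u,v\}$, $p\in D(x,n)\cap D(y,m)$, and
$p(w(x))(\emptyset)$ and $p(w(y))(\emptyset)$ are defined and different, then
$S_n(x)\cap S_m(y)=\emptyset$.
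\end{quote}
We shall contradict $(\dagger)$ in an ultrapower.

\medskip\noindent\emph{Two points which cannot be separated.}
For $g:X\to\omega$ let
\[ E_g=\{(x,y): u(x)\ne u(y),\ g(x)=g(y),\
S_{g(x)}(x)\cap S_{g(x)}(y)\ne\emptyset\}. \]
If $g\ge\ell$, then $E_g\ne\emptyset$. For otherwise, for each $n$, the open
sets
\[ \bigcup\{S_n(x):g(x)=n,\ u(x)=\xi\}\subseteq O_\xi\qquad(\xi<\nu) \]
would be pairwise disjoint, and as $n$ varies they cover $X$. Given
$g_1,\dots,g_m$, let $g(x)$ be an integer which codes and bounds the tuple
$(\ell(x),g_1(x),\dots,g_m(x))$. Then $E_g\subseteq\bigcap_iE_{g_i}$. So there
is an ultrafilter on $X\times X$ containing every $E_g$.

Let $\mathcal H$ be the corresponding ultrapower of $(H(\theta),\in,\lhd)$,
where $\theta$ is large and regular and $\lhd$ is a well-ordering. We identify
the members of $H(\theta)$ with their images and call them \emph{standard}. For
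the rest of the proof, words such as ``finite'', ``countable'' and ``condition''
are understood in the sense of $\mathcal H$, which may be ill-founded.

Let $x_0,x_1$ be the classes of the two projections. Then $u(x_0)\ne u(x_1)$,
while every standard function on $X$ with countable range agrees at $x_0$ and
$x_1$. Let $I$ consist of the integers of $\mathcal H$ which are at most
$g(x_0)$ for some standard $g:X\to\omega$. It is an initial segment closed under
the coding of pairs, and
\begin{equation}\label{meet}
S_n(x_0)\cap S_m(x_1)\ne\emptyset\qquad\text{for all }n,m\in I.
\end{equation}

For $i=0,1$ put
\[ M_i=\{f(x_i,n): f\text{ is a standard function on }X\times\omega,\ n\in I\},
\]
and let $W=M_0\cap M_1$. Call an elementary submodel of $\mathcal H$
\emph{suitable} if it contains all standard elements and its integers are
exactly the members of $I$. The sets $M_0$, $M_1$ and $W$ are closed under the
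definable Skolem functions. They are suitable, since an integer $f(x_i,n)$ with
$n\le g(x_i)$ is bounded by $\max_{m\le g(x_i)}f(x_i,m)$, where we may take $f$
to be integer-valued.

The rule $f(x_0,n)\mapsto f(x_1,n)$ defines an isomorphism $\pi:M_0\to M_1$
which fixes $I$ and the standard elements. Indeed, for any formula $\varphi$ and
any standard $f$ and $g$, the function
$x\mapsto\{m\le g(x):\varphi(f(x,m))\}$ has countable range, and so agrees at
$x_0$ and $x_1$.

We record three facts.
\begin{enumerate}
\item[(F1)] Let $K\subseteq K'$ be suitable and let $c\in K$. If $c$ is
countable, then every element of $c$ in $K'$ is in $K$. If $c$ is finite, then
all elements and all subsets of $c$ in $\mathcal H$ are in $K$. In particular, a
countable ordinal of $M_i$ lying below a countable ordinal of $W$ is in $W$.
\item[(F2)] The map $\pi$ fixes every element of $\omega_1\cup T$ which lies in
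$W$.
\item[(F3)] If $c\in M_i$ is a finite subset of $\omega_1\cup T$, then the
elements of $c$ which lie in $W$ form a set $c\cap W$ belonging to $W$.
\end{enumerate}

For (F1), enumerate $c$ in $K$. The least index of an element of $K'$ lies in
$I$. If $c$ is finite, then all indices lie in $I$, because $I$ is an initial
segment, and the same applies to the power set of $c$.

For (F2), take a standard injection $z:\omega_1\cup T\to2^\omega$. If $a\in W$,
then $z(a)$ and $z(\pi a)$ both belong to $M_1$ and agree on $I$. By
elementarity they are equal.

For (F3), say $i=1$. By (F1) and (F2), $c\cap W$ is $c\cap\pi^{-1}(c)$. This is
a set of $\mathcal H$ contained in a finite set of each $M_j$, so it is in $W$
by (F1).

\medskip\noindent\emph{The critical ladders.}
Call $\delta\in\Lim$ \emph{critical for $M_i$} if $\delta\in M_i\setminus W$ and
$\eta_\delta(n)\in W$ for all $n\in I$. Every ordinal of $M_i$ below such a
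$\delta$ lies below some $\eta_\delta(n)$ with $n\in I$, and so belongs to $W$.
Hence $M_i$ has at most one critical ordinal.

By (F2), $\pi$ and $\pi^{-1}$ take critical ordinals to critical ordinals. So
either there are none, or there are distinct critical ordinals
$\delta_0\in M_0$ and $\delta_1=\pi(\delta_0)\in M_1$, with
\[ \eta_{\delta_0}\rest n=\eta_{\delta_1}\rest n\qquad\text{for all }n\in I. \]

Here we use (B). If $c:\Lim\to2$ belongs to $W$, then $W$ contains a function
$f$ which uniformizes $c$. For large $n\in I$,
\[ c(\delta_0)=f(\eta_{\delta_0}\rest n)=f(\eta_{\delta_1}\rest n)=c(\delta_1).
\]
So $\delta_0$ and $\delta_1$ satisfy the same formulas with parameters in $W$.
Put
\[ K_i=\{F(\delta_i):F\in W\text{ is a function on }\Lim\}. \]
This is closed under Skolem functions and $W\subseteq K_i\subseteq M_i$, so it
is suitable. The rule $F(\delta_1)\mapsto F(\delta_0)$ defines an isomorphism
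$\psi:K_1\to K_0$ which fixes $W$ pointwise. If there are no critical ordinals,
let $K_0=K_1=W$ and let $\psi$ be the identity.

\begin{claim}\label{compatible}
Let $p_0\in M_0$ and $p_1\in M_1$ be conditions such that
$p_0(\xi)(t)=p_1(\xi)(t)$ whenever $\xi,t\in W$ and both sides are defined. Then
$p_0$ and $p_1$ are compatible.
\end{claim}

Suppose that both sides are defined for some $\xi$ and $t$. Since the domains of
the $p_i$ are finite, $\xi\in W$. A column is defined on only finitely many
sequences of each length. So if the length of $t$ is in $I$, then $t\in W$ and
the values agree.

Otherwise, use elementarity to choose $n\in I$ such that, for $i=0,1$, every $s$
of length at least $n$ in $\dom p_i(\xi)$ satisfies
$p_i(\xi)(s)=p_i(\xi)(s\rest n)$. The values agree at $t\rest n$, hence at $t$.
The claim follows from (R1).

The pigeonhole argument in the next claim is adapted from Dow's proof that Cohen
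forcing is endowed (see \cite{DTW}).

\begin{claim}\label{amalgam}
Let $p\in M_1$ be a condition, and let $D\in M_0$ be dense in $R$. Then some
$q\in D\cap M_0$ is compatible with $p$. Given a coordinate
$\xi^*\in M_0\setminus K_0$ and $e<2$, we can also require that
$q(\xi^*)(\emptyset)=e$. The same holds with the indices $0$ and $1$
interchanged.
\end{claim}

By symmetry it suffices to treat the first version. We begin by finding
$T_1\in K_1$ which contains every sequence of $W$ on which some column of $p$ is
defined.

Let $J$ be the finite set of $\beta$ such that $L_\beta$ is contained in the
domain of a column of $p$. Let $J'$ consist of the members of $J$ which are in
$W$ or are critical. By (F3), $J'\in K_1$. Choose $m\in I$ so large that:
\begin{enumerate}
\item[(i)] every sequence of length greater than $m$ in the domain of a column
of $p$ lies on some $L_\beta$ with $\beta\in J$;
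\item[(ii)] if $\beta\in J\setminus J'$, no member of $L_\beta$ of length
greater than $m$ is in $W$.
\end{enumerate}
To see that (ii) can be arranged, let $\beta_0$ be the least element of
$J\setminus J'$, if there is one. It is not in $W$ and is not critical, so
$\gamma=\eta_{\beta_0}(n)\notin W$ for some $n\in I$. Take $m\in M_1$ with
$\eta_\beta(m)\ge\gamma$ for all $\beta\in J\setminus J'$. By (F1), none of
these ordinals $\eta_\beta(m)$ is in $W$, and (ii) follows.

Let $P$ be the finite set of sequences of length at most $m$ in the domains of
the columns of $p$. Then
\[ T_1=(P\cap W)\cup\bigcup_{\beta\in J'}L_\beta \]
is as required. There are only countably many columns with domain contained in
$T_1$. So by (F1) the finite set
\[ \mathcal C=\{p(\xi)\rest T_1:\xi\in\dom p\} \]
belongs to $K_1$.

Let $D'=D$ or, if $\xi^*$ is given, let
$D'=\{q\in D:q(\xi^*)(\emptyset)=e\}$. For a finite function $s$ from
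coordinates to columns, let $q_s$ be the $\lhd$-least member of $D'$ which
extends $s$ coordinatewise, if there is one. Define finite sets by
$A_0=\emptyset$ and
\[ A_{j+1}=A_j\cup\bigcup\{\dom q_s :
s\text{ maps a subset of }A_j\text{ into }\psi(\mathcal C),\
q_s\text{ exists}\}. \]
This sequence belongs to $M_0$. By the pigeonhole principle in $\mathcal H$,
there is $j\le|\dom p|$ such that
\[ \dom p\cap A_j=\dom p\cap A_{j+1}. \]
Call this set $a$. Since $j\in I$, it is a subset of a finite set of $M_0$ and
of a finite set of $M_1$. So $a\in W$.

The function $s_1=\langle p(\xi)\rest T_1:\xi\in a\rangle$ is one of the
finitely many functions from $a$ to $\mathcal C$, so $s_1\in K_1$. It is
extended by a condition, namely $p$, and therefore by a condition in $K_1$.
Hence $s=\psi(s_1)$, which maps $a$ into $\psi(\mathcal C)$, is extended by a
condition $r\in K_0$. Every element of $\dom r$ lies in $K_0$, so
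$\xi^*\notin\dom r$. By (R2) and the density of $D$, the condition $q=q_s$
exists. It belongs to $M_0$, and $\dom q\subseteq A_{j+1}$.

Suppose that $\xi,t\in W$ and that $p(\xi)(t)$ and $q(\xi)(t)$ are defined. Then
$\xi\in a$ and $t\in T_1$. Since $\psi$ fixes $\xi$ and $t$,
\[ p(\xi)(t)=s_1(\xi)(t)=s(\xi)(t)=q(\xi)(t). \]
By Claim~\ref{compatible}, $p$ and $q$ are compatible. This proves
Claim~\ref{amalgam}.

So far we have made no use of local countability. It enters in the last claim.

\begin{claim}\label{escape}
If $v(x_0)\in K_0$, $u(x_1)\in K_1$, and either there are no critical ordinals
or $\delta_0<\delta_1$, then $u(x_1)\in W$.
\end{claim}

If there are no critical ordinals, then $K_1=W$ and we are done. Otherwise write
$u(x_1)=F(\delta_1)$ and $v(x_0)=G(\delta_0)$, where $F,G:\Lim\to\nu$ belong to
$W$. For $\alpha\in\Lim$ put
\[ b(\alpha)=\sup\{\min F^{-1}(\zeta):
\zeta\text{ is in the range of }F,\ O_\zeta\cap O'_{G(\alpha)}\ne\emptyset\}.
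\]
This is a supremum of countably many countable ordinals. So
$b:\Lim\to\omega_1$, and $b\in W$. By \eqref{meet}, $O_{u(x_1)}$ meets
$O'_{v(x_0)}$. Hence $\beta=\min F^{-1}(u(x_1))$, which belongs to $M_1$, is at
most $b(\delta_0)$.

Let $\gamma\in M_0$ be the least ordinal above $\delta_0$ which is closed under
$b$; it is countable. If $\delta_1<\gamma$, then $\gamma$ is also the least such
ordinal above $\delta_1$. Then $\gamma\in W$, so $\delta_0\in W$ by (F1), which
is false. Therefore $\beta<\gamma\le\delta_1$. Since $\delta_1$ is critical,
$\beta\in W$, and so $u(x_1)=F(\beta)\in W$. This proves the claim.

\medskip
We can now finish. Interchanging the indices if necessary, assume that
$\delta_0<\delta_1$ if these exist. We shall find $w\in\{u,v\}$ and compatible
conditions $p_i\in D(x_i)\cap M_i$ which, between them, give different values to
$\emptyset$ in the coordinates $w(x_0)$ and $w(x_1)$.

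Suppose first that $w(x_i)\notin K_i$ for some $w$ and $i$. Choose
$p_{1-i}\in D(x_{1-i})\cap M_{1-i}$ with value $1$ at $\emptyset$ in coordinate
$w(x_{1-i})$. Claim~\ref{amalgam} gives a compatible $p_i\in D(x_i)\cap M_i$
with value $0$ at $\emptyset$ in coordinate $w(x_i)$.

In the remaining case, Claim~\ref{escape} shows that the distinct coordinates
$u(x_0)$ and $u(x_1)$ both lie in $M_0$. Take $w=u$, choose
$p_0\in D(x_0)\cap M_0$ with different values at $\emptyset$ in these two
coordinates, and obtain $p_1$ from Claim~\ref{amalgam}.

In either case $p_i\in D(x_i,n_i)$ for some integer $n_i$ of $M_i$, so
$n_i\in I$. Also $\ell(x_0)=\ell(x_1)$. Applying $(\dagger)$ in $\mathcal H$ to
a common extension of $p_0$ and $p_1$, we get
$S_{n_0}(x_0)\cap S_{n_1}(x_1)=\emptyset$. This contradicts \eqref{meet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\chi$ be supercompact. Let $\mathbb P$ be a ladder iteration of length
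$\chi$, with names in $V_\chi$, in which every coloring of $\Lim$ from an
intermediate model is treated at some stage. Let $G$ be generic. By the ccc,
every coloring in $V[G]$ lies in an intermediate model. So (B) holds in $V[G]$,
and Lemma~\ref{BtoA} provides the locally compact example.

Suppose that, in $V[G]$, $X$ is a para-Lindel\"of normal Moore space which is
not metrizable. Then $X$ is not screenable. We may assume that its set of points
is a cardinal $\nu$. Let $\lambda\ge\chi+(2^\nu)^{V[G]}$. Take an elementary
embedding $j:V\to V'$ with critical point $\chi$, such that $j(\chi)>\lambda$
and $V'$ is closed under $\lambda$-sequences.

The model $V'[G]$ is closed under $\lambda$-sequences in $V[G]$. So it contains
$X$, its development, all families of open subsets of $X$, and $j\rest X$.
Therefore in $V'[G]$ the space $X$ is para-Lindel\"of and not screenable, and
(B) holds.

The first $\chi$ stages of $j(\mathbb P)$ are $\mathbb P$. Over $V'[G]$ the
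remainder is equivalent to a ladder iteration $R$ of length $j(\chi)$. Apply
Theorem~\ref{key} in $V'[G]$, and let $H$ be $R$-generic over $V[G]$, containing
a condition which forces $(*)$. Let $k,A,B$ witness $(*)$ in $V'[G][H]$. The
embedding extends to $j:V[G]\to V'[G][H]$.

Work in $V'[G][H]$. By elementarity, $j(X)$ is normal, and no member of
$j(\mathcal G_k)$ meets both $j''A$ and $j''B$. So these two sets have disjoint
closures, and hence disjoint neighborhoods. Consequently there is $h:X\to\omega$
in $V'[G][H]$ such that, for all $x\in A$ and $y\in B$, the $h(x)$th star of
$j(x)$ misses the $h(y)$th star of $j(y)$. By elementarity
$S_{h(x)}(x)\cap S_{h(y)}(y)=\emptyset$ for all such $x$ and $y$, contrary to
$(*)$.
\end{proof}

\section{Appendix: Squares give unbounded functions}

The function in Lemma~\ref{walk} is Todorcevic's $\rho_2$, the number of steps
in a walk (see \cite{T2}). Nothing in this section is new.

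\begin{proof}[Proof of Lemma~\ref{walk}]
Let $\langle C_\beta\rangle$ witness $\square(\lambda)$, and put
$C_{\beta+1}=\{\beta\}$. Define $r(\alpha,\alpha)=0$ and, for $\alpha<\beta$,
\[ r(\beta,\alpha)=r(\alpha,\beta)=1+r(\alpha,\min(C_\beta\setminus\alpha)). \]

Let $\gamma$ be a limit ordinal with $\gamma\le\beta$. Consider the walk
$\beta=\beta_0>\dots>\beta_n=\gamma$, where
$\beta_{i+1}=\min(C_{\beta_i}\setminus\gamma)$. Let $j=j(\gamma,\beta)$ be least
such that $C_{\beta_j}\cap\gamma$ is unbounded in $\gamma$. Then
$C_{\beta_j}\cap\gamma=C_\gamma$. For all sufficiently large $\alpha<\gamma$,
the walk from $\beta$ to $\alpha$ passes through $\beta_0,\dots,\beta_j$ and
then continues like the walk from $\gamma$. Thus
\begin{equation}\label{tail}
r(\alpha,\beta)=j(\gamma,\beta)+r(\alpha,\gamma)
\qquad\text{for all sufficiently large }\alpha<\gamma.
\end{equation}

For (i), fix $\xi$, and for $\beta\le\xi$ let
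\[ d(\beta)=\sup_{\alpha\le\beta}|r(\alpha,\beta)-r(\alpha,\xi)|. \]
This is finite. Otherwise the difference would tend to infinity along an
increasing $\omega$-sequence, contradicting \eqref{tail} at its supremum. For
$\alpha\le\beta\le\xi$ we have $r(\alpha,\beta)\le r(\alpha,\xi)+d(\beta)$. So
we can take $h_{\lambda,\xi}(\beta)=2(r(\beta,\xi)+d(\beta))+1$.

Suppose that (ii) fails. Let $k$ be least such that, for some unbounded $A$ and
$B$, we have $r(\alpha,\beta)\le k$ whenever $\alpha\in A$, $\beta\in B$ and
$\alpha<\beta$. Clearly $k\ge1$. Let $E$ be the set of limit $\gamma$ such that
$j(\gamma,\beta)\ge1$ for some $\beta\in B$ above $\gamma$.

If $E$ were stationary, then by \eqref{tail} and pressing down, the bound $k-1$
would work for a final segment of $A$ and a stationary subset of $E$. So some
club $D$ of limit ordinals misses $E$. For $\gamma\in D$ we have
$C_\gamma=C_\beta\cap\gamma$ for all $\beta\in B$ above $\gamma$. Hence
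$\bigcup_{\gamma\in D}C_\gamma$ is a thread, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} R. H. Bing, \emph{Metrization of topological spaces}, Canad. J.
Math. \textbf{3} (1951), 175--186.

\bibitem{DS} K. J. Devlin and S. Shelah, \emph{A note on the normal Moore space
conjecture}, Canad. J. Math. \textbf{31} (1979), 241--251.

\bibitem{DTW} A. Dow, F. D. Tall and W. A. R. Weiss, \emph{New proofs of the
consistency of the normal Moore space conjecture I}, Topology Appl. \textbf{37}
(1990), 33--51.

\bibitem{EMS} P. C. Eklof, A. H. Mekler and S. Shelah, \emph{Uniformization and
the diversity of Whitehead groups}, Israel J. Math. \textbf{80} (1992),
301--321.

\bibitem{ES} P. C. Eklof and S. Shelah, \emph{A combinatorial principle
equivalent to the existence of non-free Whitehead groups}, in Abelian Group
Theory and Related Topics, Contemp. Math. \textbf{171} (1994), 79--98.

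\bibitem{F1} W. G. Fleissner, \emph{Normal nonmetrizable Moore space from
continuum hypothesis or nonexistence of inner models with measurable
cardinals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{79} (1982), 1371--1372.

\bibitem{F2} W. G. Fleissner, \emph{If all normal Moore spaces are metrizable,
then there is an inner model with a measurable cardinal}, Trans. Amer. Math.
Soc. \textbf{273} (1982), 365--373.

\bibitem{FR} W. G. Fleissner and G. M. Reed, \emph{Paralindel\"of spaces and
spaces with a $\sigma$-locally countable base}, Topology Proc. \textbf{2}
(1977), 89--110.

\bibitem{Na} C. Navy, \emph{Nonparacompactness in para-Lindel\"of spaces},
Ph.D. thesis, University of Wisconsin, Madison (1981).

\bibitem{Ny} P. J. Nyikos, \emph{A provisional solution to the normal Moore
space problem}, Proc. Amer. Math. Soc. \textbf{78} (1980), 429--435.

\bibitem{Ta} F. D. Tall, \emph{Tall's problems}, in Open Problems in Topology
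(J. van Mill and G. M. Reed, eds.), North-Holland (1990), 21--35.

\bibitem{T1} S. Todorcevic, \emph{Partitioning pairs of countable ordinals},
Acta Math. \textbf{159} (1987), 261--294.

\bibitem{T2} S. Todorcevic, \textbf{Walks on Ordinals and Their
Characteristics}, Progress in Mathematics 263, Birkh\"auser (2007).

\bibitem{W} S. Watson, \emph{Problems I wish I could solve}, in Open Problems in
Topology (J. van Mill and G. M. Reed, eds.), North-Holland (1990), 37--76.

\end{thebibliography}
\end{document}
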